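\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ap}{\langle a^{+}\rangle}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma)}

\title{Global self-regulation in the Bolker-Pacala model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite population of point entities in $\R^d$ with dispersal,
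mortality and competition is considered. Its states are known to remain
sub-Poissonian, but with bounds that grow exponentially in time whenever
reproduction exceeds mortality. For competition that is positive at short
distances, we prove that the correlation functions of all orders obey a
Ruelle bound uniformly in time, with a constant that forgets the initial
state exponentially fast. This holds for short and long dispersal and for
every positive mortality rate, and also for zero mortality under a mild
decay condition on the competition kernel. For weak competition, possibly
of infinite range, we then construct a sub-Poissonian stationary state
supported on infinite configurations.
\end{abstract}

\maketitle

\section{Introduction}

Competition is expected to regulate a large spatial population in two
ways. Locally, it should break up the clusters formed by relatives.
Globally, it should stop the growth of the population, so that a stationary
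regime becomes possible. For the model of Bolker and Pacala \cite{BP}, the
first effect was established by Kondratiev and Kozitsky \cite{KKs,KK}.
Their estimates, however, grow in time at least as fast as a population
with no competition at all. The purpose of this work is to obtain both
effects from one estimate.

The phase space of the model is the set $\Gamma$ of locally finite
$\gamma\subset\R^d$, $d\ge1$. Its $\sigma$-field is generated by the events
$\Gamma^{\Lambda,n}=\{\gamma:|\gamma\cap\Lambda|=n\}$ with $\Lambda$
compact, and a \emph{state} is a probability measure on $\Gamma$. The set
$\Gamma_0$ of finite configurations carries the Lebesgue-Poisson measure
$\lambda$, equal to $dx_1\cdots dx_n/n!$ on $n$-point configurations. The
dynamics is generated by
\begin{align}
(LF)(\gamma)={}&\sum_{x\in\gamma}\big(m+E^-(x,\gamma\setminus x)\big)
 \big[F(\gamma\setminus x)-F(\gamma)\big]\label{L}\\
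&+\int_{\R^d}E^+(x,\gamma)\big[F(\gamma\cup x)-F(\gamma)\big]dx.\nonumber
\end{align}
Here $m\ge0$ is the intrinsic mortality, and we write
\[
E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y),\qquad
E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x),\quad\eta\in\Gamma_0 .
\]
The \emph{dispersal kernel} $a^+$ and the \emph{competition kernel} $a^-$
are always nonnegative, even, bounded and integrable Borel functions. We
put $\langle a\rangle=\int a(x)dx$ and exclude the pure death case by
requiring $\ap>0$.

\begin{assumption}\label{Ass}
\begin{itemize}
\item[(a)] There is $\alpha>0$ such that $a^-\ge\alpha$ in a neighborhood
of the origin.
\item[(b)] There are $b\ge0$ and $\theta>0$ such that
$\theta E^+(\eta)\le b|\eta|+E^-(\eta)$ for $\lambda$-almost all
$\eta\in\Gamma_0$.
\end{itemize}
\end{assumption}

Condition (b) is the stability condition under which the evolution was
constructed in \cite{KK}. We call a kernel $a$ \emph{regular} if
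\[
\sum_{j\in\Z^d}\ \sup_{x\in j+[0,1)^d}a(x)<\infty .
\]
For instance, $a$ is regular if $a(x)\le C(1+|x|)^{-d-\delta}$ with
$\delta>0$. For regular $a^+$, condition (b) follows from (a), see
Subsection \ref{cells}. Thus no relation between the ranges of the two
kernels is imposed.

A state $\mu$ is described by its \emph{correlation function}
$k_\mu:\Gamma_0\to[0,\infty)$, defined by
\[
\int_\Gamma\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta)\,\mu(d\gamma)
=\int_{\Gamma_0}G\,k_\mu\,d\lambda,\qquad G\ge0 .
\]
Relations between such functions are understood $\lambda$-almost
everywhere. The Poisson state $\pi_\varkappa$ of density $\varkappa$ has
correlation function $\varkappa^{|\eta|}$. The class $\Pexp$ of
\emph{sub-Poissonian} states consists of those $\mu$ that satisfy the
Ruelle bound $k_\mu(\eta)\le\varkappa^{|\eta|}$ for some $\varkappa$. For
$m\le\ap$, the estimate of \cite{KKs,KK} for the state at time $t$ is
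\begin{equation}\label{old}
k_t(\eta)\le\big[C_\delta\,e^{(\ap-\delta)t}\big]^{|\eta|},\qquad\delta<m,
\end{equation}
where $\delta=m$ is allowed if $b=0$. For $m<\ap$, this leaves two
questions open. Can clustering build up as $t\to\infty$? Does the model
have a sub-Poissonian stationary state other than the empty one? They are
addressed in Theorems \ref{1tm} and \ref{3tm}, respectively.

\section{The Results}

The correlation functions evolve according to
\begin{equation}\label{hier}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_0=k_{\mu_0},
\end{equation}
where
\begin{align*}
(L^\Delta k)(\eta)={}&-\big(m|\eta|+E^-(\eta)\big)k(\eta)
 -\int_{\R^d}E^-(y,\eta)k(\eta\cup y)dy\\
&+\sum_{x\in\eta}E^+(x,\eta\setminus x)k(\eta\setminus x)
 +\sum_{x\in\eta}\int_{\R^d}a^+(x-y)k(\eta\setminus x\cup y)dy .
\end{align*}
Let $\mathcal K_\vartheta$ be the Banach space with norm
$\esssup_\eta|k(\eta)|e^{-\vartheta|\eta|}$. A solution of \eqref{hier} is
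required to be continuously differentiable, on each compact time interval,
in some $\mathcal K_\vartheta$. We start from the following known fact.

\begin{proposition}[{\cite[Theorem 3.3]{KK}}]\label{KKpn}
Let $\langle a^-\rangle>0$ and let Assumption \ref{Ass}(b) hold. For every
$\mu_0\in\Pexp$, problem \eqref{hier} has exactly one solution on
$[0,\infty)$, and $k_t=k_{\mu_t}$ for a unique $\mu_t\in\Pexp$.
\end{proposition}

Our main result removes the growth in \eqref{old}.

\begin{theorem}\label{1tm}
Let Assumption \ref{Ass} hold and let
$k_{\mu_0}(\eta)\le\varkappa^{|\eta|}$.
\begin{itemize}
\item[(i)] Suppose that $m>0$, or that $m=0$ and $a^-$ is regular. Then
there are $K,\sigma>0$, depending only on $a^\pm$ and $m$, such that
\begin{equation}\label{main}
k_t(\eta)\le\big[K(1+\varkappa e^{-\sigma t})\big]^{|\eta|},
\qquad t\ge0,\quad\eta\in\Gamma_0 .
\end{equation}
\item[(ii)] In the remaining case, for every $\omega>0$ there is
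$K_\omega$, independent of $\mu_0$, such that
$k_t(\eta)\le[K_\omega(1+\varkappa)e^{\omega t}]^{|\eta|}$ for all
$t\ge0$.
\end{itemize}
\end{theorem}

For the number of entities in a compact set, there is a bound that does not
involve the initial state.

\begin{theorem}\label{2tm}
Let Assumption \ref{Ass} hold. For every compact $\Lambda$ there is
$C_\Lambda$ such that, for all $m\ge0$ and $\mu_0\in\Pexp$,
\[
\mu_t(\Gamma^{\Lambda,n})\le\frac1{n!}\big[C_\Lambda(1+t^{-1})\big]^n,
\qquad t>0,\quad n\ge0 .
\]
\end{theorem}

A state $\mu\in\Pexp$ is called \emph{stationary} if $L^\Delta k_\mu=0$.

\begin{theorem}\label{3tm}
\begin{itemize}
\item[(i)] In case (i) of Theorem \ref{1tm}, every stationary
$\mu\in\Pexp$ satisfies $k_\mu(\eta)\le K^{|\eta|}$.
\item[(ii)] Let $0\le m<\ap$, let the pair $(a^+,a)$ satisfy Assumption
\ref{Ass}, and let $a$ be regular. There are $\varepsilon_0,C>0$ with the
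following property. For $0<\varepsilon<\varepsilon_0$, the model with
$a^-=\varepsilon a$ has a translation invariant stationary state
$\mu\in\Pexp$ with $\mu(\Gamma_0)=0$, whose density lies between
$1/(C\varepsilon)$ and $C/\varepsilon$.
\end{itemize}
\end{theorem}

The next statement shows that continuity and integrability of the kernels
cannot replace Assumption \ref{Ass}.

\begin{proposition}\label{negpn}
Suppose that there is $h>0$ such that, for all $\delta>0$ and $n\ge2$, the
set of $n$-point configurations $\eta$ satisfying
\begin{equation}\label{bad}
a^+(x-y)\ge h,\qquad a^-(x-y)\le\delta\qquad
\text{for all distinct }x,y\in\eta
\end{equation}
has positive $\lambda$-measure. Let $\mu_0=\pi_\varkappa$, $\varkappa>0$.
Then on no interval $[0,T]$, $T>0$, does \eqref{hier} have a solution
consisting of correlation functions of states.
\end{proposition}

In the proof of Theorem \ref{1tm}, a finite configuration is split into a
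tagged part $\eta$ and the remainder $\xi$. The total death rate of the
tagged entities is
\[
D_\eta(\xi)=m|\eta|+E^-(\eta)+\sum_{x\in\eta}E^-(x,\xi).
\]
Let $L_\eta$ be the generator of the evolution of $\xi$ when $\eta$ is
frozen. It is given by \eqref{L} with $\gamma=\xi$, except that the rates
$E^\pm$ are computed from $\eta\cup\xi$. The following lemma provides an
effective mortality $\omega>0$ even when $m=0$.

\begin{lemma}\label{Hlm}
In case (i) of Theorem \ref{1tm}, there exist $\omega>0$ and a measurable
function $H_\eta(\xi)\in(0,1]$ of disjoint $\eta,\xi\in\Gamma_0$ with the
following properties. One has $H_\emptyset=1$. Adding one point to $\eta$
or to $\xi$ multiplies $H_\eta(\xi)$ by a factor in $[1/2,2]$. Finally,
\begin{equation}\label{Hineq}
L_\eta H_\eta\le\big(\tfrac12D_\eta-\omega|\eta|\big)H_\eta .
\end{equation}
\end{lemma}

\section{Comments and comparison}

We begin with the hypotheses. The theorems of \cite{KKs} are stated for
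all continuous, bounded and integrable kernels. They are deduced from
\cite{KK} by verifying Assumption \ref{Ass}(b). This verification, given in
\cite[Section 3]{KKPr}, uses that $a^-$ is bounded below near the origin
and that $a^+$ is regular. Hence Assumption \ref{Ass} covers all kernels to
which that argument applies.

Some such restriction is necessary. Proposition \ref{negpn} applies to
continuous kernels with $a^-(0)=0<a^+(0)$: take $\eta$ in a small ball. It
also applies if $a^-$ is supported in $\{|x|\le1/2\}$ and $a^+$ is
continuous with $a^+(ju)=1$ for all $j\in\Z$ and a unit vector $u$: take
$\eta$ close to $\{u,2u,\dots,nu\}$. Such an $a^+$ is integrable if its
peaks are narrow enough. In particular, for continuous regular kernels with
$a^+(0)>0$ and any $m\ge0$, we obtain a dichotomy. If $a^-(0)>0$, then
\eqref{main} holds. If $a^-(0)=0$, a Poisson state has no sub-Poissonian
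evolution even for a short time.

Next we compare Theorems \ref{1tm} and \ref{2tm} with earlier bounds. To
our knowledge, a Ruelle bound uniform in time for general initial states
was available only for $m\ge\ap$, where mortality alone keeps the density
bounded; see \cite{FKK,KKs,KK}. Finkelshtein and Kondratiev \cite{FK}
showed that superstable competition bounds the averaged density, that is,
the first moment. For the related model with immigration in place of
reproduction, each moment of $|\gamma\cap\Lambda|$ was bounded uniformly in
time in \cite{KKPr}. For nonlocal Fisher-KPP equations, including the
kinetic equation of the present model, global bounds were proved in
\cite{HR,FKT}.

We use two ideas from these works. As in \cite{FK}, competition inside a
small cell leads to a logistic inequality. As in \cite{HR,FKT}, pointwise
values are controlled through local averages. The new step is a closed
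system of linear inequalities for correlation functions in which some
variables are fixed and the others are integrated over cells. This system
has a comparison principle, and it treats all orders at once. Lemma
\ref{Hlm} is the other new ingredient. It reflects the fact that an
isolated entity eventually has a granddaughter close enough to kill it.

Regarding Theorem \ref{3tm}, the only nonempty stationary states of the
continuum model with competition that we know from the literature are the
Poisson states for $m=0$ and $a^-=\theta a^+$; see \cite{FM,KKs}. Survival
for lattice variants was proved in \cite{Eth,BD,MP}. The closest work is
that of Maillard and Penington \cite{MP}. They prove global survival and a
shape theorem on $\Z^d$ for jumps of finite range and weak, exponentially
decaying competition. They also prove an upper bound that is uniform in the
initial configuration, a lattice counterpart of Theorem \ref{2tm}. Our
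proof of Theorem \ref{3tm}(ii) follows their scheme of conditioning on
alternate time slabs and then counting contours as in \cite{Dur}. The
estimate for a single slab is different. It requires no exponential decay
of $a^-$ and no moments of $a^+$.

We do not prove uniqueness of the nonempty stationary state or convergence
to it. We also leave open whether \eqref{main} holds in case (ii) of
Theorem \ref{1tm}, and what happens for kernels satisfying (b) but not (a).

\section{The Proof of Theorems \ref{1tm} and \ref{2tm}}

\subsection{Cells}\label{cells}
For $i\in\Z^d$, set $Q_i=\ell(i+[0,1)^d)$ and $\hat Q_i=\ell(i+(-1,1)^d)$,
so that $Q_i-Q_j=\hat Q_{i-j}$. We take $\ell\le1$ so small that
$a^-\ge\alpha$ on $\hat Q_0$. Let $N_i(\gamma)=|\gamma\cap Q_i|$, and let
$i(x)$ be the index of the cell containing $x$. With
$A_i=\int_{\hat Q_i}a^+(x)dx$ we have $A_i=A_{-i}$,
$A:=\sum_iA_i=2^d\ap$, and
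\begin{equation}\label{birth}
\int_{Q_i}E^+(y,\gamma)dy\le\sum_jA_{i-j}N_j(\gamma).
\end{equation}
Any two entities in one cell compete at rate at least $\alpha$. Hence
\begin{equation}\label{ss}
\sum_iN_i(\eta)^2\le|\eta|+E^-(\eta)/\alpha .
\end{equation}
For nonnegative sequences, with $\|\cdot\|$ the $\ell^2$-norm, we shall use
\begin{equation}\label{young}
\sum_{i,j}B_{i-j}u_iv_j\le\tfrac12\big(\|u\|^2+\|v\|^2\big)\sum_iB_i .
\end{equation}
Taking $B_i=\sup_{\hat Q_i}a^+$ and $u_i=v_i=N_i(\eta)$, we see from
\eqref{ss} that (a) implies (b) in Assumption \ref{Ass} when $a^+$ is
regular.

\subsection{The proof of Lemma \ref{Hlm}}
If $m>0$, take $H=1$ and $\omega=m/2$. Let now $m=0$ and let $a^-$ be
regular.

Choose $s>0$ such that $\{a^+\ge s\}$ has positive measure, and let $z\ne0$
be a density point of this set. Put $j_0=i(z)$. If $\ell$ is small enough,
then $j_0\neq0$ and the set $\{a^+\ge s\}$ fills at least half of every
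cube of side $\ell$ contained in $\hat Q_{j_0}$. Since $a^+$ is even, each
entity in $Q_0$ then gives birth into $Q_{j_0}$ at rate at least
$\beta=s\ell^d/2$, and each entity in $Q_{j_0}$ gives birth into $Q_0$ at
rate at least $\beta$.

Put $v_j^0=\sup_{\hat Q_j}a^-+\sup_{\hat Q_{j-j_0}}a^-$, and define
$v^{n+1}_j=(2A)^{-1}\sum_iA_{j-i}v^n_i$ and $v=\sum_{n\ge0}v^n$. Then
$\bar v:=\sum_jv_j<\infty$ and $\sum_iA_{j-i}v_i\le2Av_j$. By
\eqref{birth}, the function $V=1+\sum_jv_jN_j$ satisfies
\begin{equation}\label{V}
\int E^+(y,\gamma)\big[V(\gamma\cup y)-V(\gamma)\big]dy\le2AV(\gamma),
\qquad\sup_{y\in Q_0\cup Q_{j_0}}E^-(y,\gamma)\le V(\gamma).
\end{equation}
Let $\tilde Lg$ be obtained from $Lg$ by replacing every increment $u$ of
$g$ with $\psi(u)=\min\{u,3u\}$. The operation $\tilde L$ is superadditive
and positively homogeneous.

Deaths in $Q_j$ occur at total rate at least $\alpha N_j(N_j-1)$, and each
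increases $V^{-1}$ by at least $v_jV^{-2}$. By the Cauchy-Schwarz
inequality, $\sum_jv_jN_j^2\ge(V-1)^2/\bar v$. Together with \eqref{V},
this gives
\[
\tilde LV^{-1}\ge\frac{\alpha}{V^2}\Big(\frac{(V-1)^2}{\bar v}-V\Big)
-\frac{6A}{V}\ge c_1-C_1V^{-2},
\]
with $c_1=\alpha/(2\bar v)$ and some $C_1>0$.

Let $\chi_1$ and $\chi_2$ be the indicators of $\{N_{j_0}\ge1\}$ and
$\{N_0\ge2\}$. Put $\beta'=\beta(1+\bar v)^{-2}$ and $C_2=12A+3$. On
$\{N_0\ge1\}$ we have
\begin{align*}
\tilde L(\chi_1V^{-2})&\ge\beta'(1-\chi_1)V^{-2}-C_2\chi_1V^{-1},\\
\tilde L(\chi_2V^{-1})&\ge\beta'\chi_1(1-\chi_2)V^{-1}-C_2\chi_2 .
\end{align*}
Indeed, the positive terms come from the births that switch the indicator
on. A negative increment is possible only when the indicator equals one. It
is caused either by a birth, which increases $V$, or by a death that
switches the indicator off. Births are controlled by the first bound in
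\eqref{V}. They contribute at least $-12AV^{-2}$ in the first line and
$-6AV^{-1}$ in the second. The switching deaths have total rate at most $V$
in the first line. In the second line there are two entities that may die,
so the rate is at most $2V$. To cover this factor we enlarge $C_2$ to
$12A+6$, and this is the value used from now on.

Set $b_1=C_1/\beta'$, $b_2=(C_1+b_1C_2)/\beta'$ and
$g=V^{-1}+b_1\chi_1V^{-2}+b_2\chi_2V^{-1}$. Adding the three inequalities,
we get
\begin{equation}\label{g}
\tilde Lg\ge c_1-C_3\chi_2\quad\text{on }\{N_0\ge1\},
\qquad C_3=b_2(\beta'+C_2).
\end{equation}
Let $g_i(\gamma)=g(\gamma-\ell i)$. Adding a point in $Q_j$ changes $g_i$
by at most a constant times $v_{j-i}+\mathbf 1\{j-i\in\{0,j_0\}\}$. Thus
there is $C_4$ such that $0\le g\le C_4$ and
$\sum_i|g_i(\gamma\cup y)-g_i(\gamma)|\le C_4$ for all $\gamma$ and $y$.
Define
\[
H_\eta(\xi)=\exp\Big(-\tau\sum_{i\in S}g_i(\eta\cup\xi)\Big),
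\qquad S=\{i:N_i(\eta)\ge1\},
\]
where $0<2C_4\tau\le\log2$. Only \eqref{Hineq} remains to be checked.

Consider a jump with increments $u_i$ of $g_i$, and put
$u=\sum_{i\in S}u_i$. As $\tau\sum_i|u_i|\le1/2$,
\[
e^{-\tau u}-1\le-\tau u+\tau^2u^2
\le-\tau\sum_{i\in S}\big(u_i-\tfrac12|u_i|\big)
=-\frac\tau2\sum_{i\in S}\psi(u_i).
\]
The jumps of $L_\eta$ are those of $L$ at $\eta\cup\xi$, except for the
deaths in $\eta$. The latter have total rate $D_\eta$, and
$\sum_i\psi(u_i)\le C_4$ for each of them. Therefore
\[
\frac{L_\eta H_\eta}{H_\eta}
\le-\frac\tau2\sum_{i\in S}(\tilde Lg_i)(\eta\cup\xi)+\frac\tau2C_4D_\eta .
\]
At most $D_\eta/\alpha$ points of $\eta$ share their cell with another
point of $\eta\cup\xi$. So $|S|\ge|\eta|-D_\eta/\alpha$, and at most
$D_\eta/\alpha$ indices $i\in S$ have $N_i(\eta\cup\xi)\ge2$. By \eqref{g},
\[
\frac{L_\eta H_\eta}{H_\eta}\le-\frac{\tau c_1}2|\eta|
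+\frac\tau2\Big(C_4+\frac{c_1+C_3}\alpha\Big)D_\eta .
\]
For small $\tau$, this gives \eqref{Hineq} with $\omega=\tau c_1/2$. \qed

\subsection{Finite systems}
Let $\gamma_0$ be the restriction to $[-N,N]^d$ of a configuration with law
$\mu_0$. Let $(\gamma_t)$ be the jump process on $\Gamma_0$ with generator
$L$ started from $\gamma_0$. Its size is dominated by a Yule process of
rate $\ap$. Hence it does not explode, $\sup_{s\le t}|\gamma_s|$ has all
moments, and Dynkin's formula holds for functions bounded by a polynomial
in $|\gamma|$. The law of $\gamma_0$ is absolutely continuous with respect
to $\lambda$, and births and deaths preserve this property. So $\gamma_t$
has a density $\mathcal R_t$. Put
\[
[\Phi]_t(\eta)=\int_{\Gamma_0}\Phi(\xi)\mathcal R_t(\eta\cup\xi)\lambda(d\xi).
\]
We use the standard identity
$\int\sum_{\eta\subset\gamma}\phi(\eta,\gamma\setminus\eta)\lambda(d\gamma)
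=\iint\phi\,d\lambda\,d\lambda$. It shows that $k^N_t:=[1]_t$ is the
correlation function of $\gamma_t$, and that
\begin{equation}\label{mecke}
\Big[\xi\mapsto\sum_{y\in\xi}\phi(y,\xi)\Big]_t(\eta)
=\int_{\R^d}[\phi(y,\cdot\cup y)]_t(\eta\cup y)\,dy .
\end{equation}

Let $\Phi_\eta(\xi)$ be measurable and bounded by a polynomial in $|\xi|$.
Apply Dynkin's formula to
$\sum_{\eta\subset\gamma}G(\eta)\Phi_\eta(\gamma\setminus\eta)$, where $G$
is an arbitrary bounded function supported on $\{|\eta|=p\}$. The same
identity gives
\begin{equation}\label{tag}
\partial_t[\Phi_\eta]_t(\eta)=[(L_\eta-D_\eta)\Phi_\eta]_t(\eta)
+\sum_{x\in\eta}\big[\big(E^+(x,\eta\setminus x)+E^+(x,\cdot)\big)
\Phi_\eta\big]_t(\eta\setminus x).
\end{equation}
The last sum accounts for the births of tagged entities. Equation
\eqref{tag} holds in integrated form in $L^1(\{|\eta|=p\},\lambda)$. We use
versions that are absolutely continuous in $t$ for almost every $\eta$. For
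$\Phi=1$, \eqref{tag} is the equation in \eqref{hier}.

\subsection{A closed system of inequalities}
Let $\bn=(n_i)_{i\in\Z^d}$ have nonnegative integer entries with
$|\bn|=\sum_in_i<\infty$, and let $\be_i$ be the unit multi-indices. Put
\[
F_\bn=\prod_iN_i(N_i-1)\cdots(N_i-n_i+1).
\]
Terms with a negative index will always carry a zero coefficient and are to
be omitted. We have
\begin{equation}\label{F}
N_jF_\bn=F_{\bn+\be_j}+n_jF_\bn,\qquad
F_\bn(\xi\cup y)=F_\bn(\xi)+n_jF_{\bn-\be_j}(\xi),\quad y\in Q_j .
\end{equation}
If $n_i\ge1$ and $X=N_i-n_i+1$, then $F_\bn=XF_{\bn-\be_i}$. For any
$c\ge1$, the inequality $X^2\ge2cX-c^2$ yields
\begin{equation}\label{square}
(N_i-1)F_\bn=(n_i-2)F_\bn+X^2F_{\bn-\be_i}
\ge(n_i-2+2c)F_\bn-c^2F_{\bn-\be_i}.
\end{equation}
This bound keeps the damping effect of competition without raising the
order of the moments.

Assume that we are in case (i) of Theorem \ref{1tm}, and take $H$ and
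$\omega$ from Lemma \ref{Hlm}. Write $a^+=a_1+a_2$, where $a_1$ is the
restriction of $a^+$ to a ball so large that
$8\langle a_2\rangle\le\omega/4$. Put $P_j=\sup_{\hat Q_j}a_1$ and
$P=\sum_jP_j<\infty$. Finally, set $p_j=N_j(\eta)$, $\bp=(p_j)$, and
\[
U_t(\eta,\bn)=[F_\bn H_\eta]_t(\eta).
\]

\begin{lemma}\label{syslm}
For every $c\ge1$ one has $\partial_tU_t\le\mathcal M_cU_t$, where
\begin{align*}
(\mathcal M_cU)&(\eta,\bn)=-\big(\omega|\eta|+\tfrac12E^-(\eta)\big)U(\eta,\bn)\\
&-\frac\alpha2\sum_in_i\big\{(n_i-2+2c)U(\eta,\bn)-c^2U(\eta,\bn-\be_i)\big\}\\
&+2\sum_{i,j}n_iA_{i-j}\big\{U(\eta,\bn-\be_i+\be_j)
  +(n_j+p_j)U(\eta,\bn-\be_i)\big\}\\
&+2\sum_{x\in\eta}E^+(x,\eta\setminus x)U(\eta\setminus x,\bn)\\
&+2\sum_{x\in\eta}\sum_jP_{i(x)-j}\big\{U(\eta\setminus x,\bn+\be_j)
  +n_jU(\eta\setminus x,\bn)\big\}\\
&+8\sum_{x\in\eta}\sum_j\int_{Q_j}a_2(x-y)\big\{U(\eta\setminus x\cup y,\bn)
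  +n_jU(\eta\setminus x\cup y,\bn-\be_j)\big\}dy .
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{tag} with $\Phi_\eta=F_\bn H_\eta$. Denoting values after a jump
of $\xi$ by primes, write $F'H'-FH=F(H'-H)+(F'-F)H'$. The terms $F(H'-H)$,
together with $-D_\eta FH$, give the first line, by \eqref{Hineq} and
$D_\eta\ge E^-(\eta)$.

Deaths in $\xi\cap Q_i$ have total rate at least $\alpha N_i(N_i-1)$, and
each lowers $F_\bn$ by $n_iF_\bn/N_i$. With $H'\ge H/2$ and \eqref{square},
this gives the second line. Births in $Q_i$ have rate at most
$\sum_jA_{i-j}(N_j+p_j)$. With $H'\le2H$ and \eqref{F}, this gives the
third line.

In the last sum in \eqref{tag}, the term $E^+(x,\eta\setminus x)$ gives the
fourth line, since $H_\eta\le2H_{\eta\setminus x}$. Next,
\[
E^+(x,\xi)\le\sum_jP_{i(x)-j}N_j(\xi)+\sum_{y\in\xi}a_2(x-y).
\]
The first part gives the fifth line by \eqref{F}. The second part gives the
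sixth line by \eqref{mecke}, \eqref{F} and
$H_\eta(\xi\cup y)\le8H_{\eta\setminus x\cup y}(\xi)$.
\end{proof}

\begin{lemma}\label{complm}
Let $c_t,\kappa_t\ge1$ be continuously differentiable, and let
$W_t(\eta,\bn)=\kappa_t^{|\eta|}c_t^{|\bn|}$. If $U_0\le W_0$ and
$\partial_tW_t\ge\mathcal M_{c_t}W_t$, then $U_t\le W_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use induction on the order $r=|\eta|+|\bn|$. For $r=0$, both functions
equal one. The coefficient of $U(\eta,\bn)$ in the first two lines of
$\mathcal M_c$ is nonpositive. All other coefficients are nonnegative, and
no term has order greater than $r$. The remaining terms of order $r$ are
the first terms in the braces in the third, fifth and sixth lines. They
define a positive operator $\mathcal S$ that does not depend on $c$.

Consider the space $L^1$ of functions on $\{|\eta|+|\bn|=r\}$ with respect
to the product of $\lambda$ and the counting measure. On it, $\mathcal S$
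has norm at most $2r^2A+2rP+8r\langle a_2\rangle$. The function
$u_t=(U_t-W_t)_+\le U_t$ is bounded in this space on compact time
intervals, because $\sum_{|\bn|=n}F_\bn(\xi)\le|\xi|^n$. By the induction
hypothesis, $\partial_tu_t\le\mathcal Su_t$ almost everywhere. Since
$u_0=0$, Gronwall's inequality for $\|u_t\|_{L^1}$ gives $u_t=0$.
\end{proof}

We now construct $W_t$. Let $W=\kappa^{|\eta|}c^{|\bn|}$. From
\eqref{young}, the bound $\int_{Q_j}a_2(x-y)dy\le A_{i(x)-j}$ and the
choice of $a_2$, we obtain
\begin{align}
\frac{\mathcal M_cW}{W}\le{}&|\eta|\Big(\frac{2Pc}\kappa-\frac{3\omega}4\Big)
+|\bn|\Big(2A+\alpha-\frac{\alpha c}2\Big)
-\frac12E^-(\eta)-\frac\alpha2\|\bn\|^2\label{MW}\\
&+\frac2\kappa E^+(\eta)
+\Big(\frac{7A}c+\frac P\kappa\Big)\big(\|\bn\|^2+\|\bp\|^2\big).\nonumber
\end{align}
By Assumption \ref{Ass}(b) and \eqref{ss}, there is $c_*\ge1$ such that for
$c,\kappa\ge c_*$ the second line of \eqref{MW} is at most
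$\frac\omega4|\eta|+\frac12E^-(\eta)+\frac\alpha2\|\bn\|^2$. Put
$\sigma=\omega/4$ and $\rho=\max\{1,8P/\omega\}$, and enlarge $c_*$ so that
$2A+\alpha-\alpha c_*/2\le-\sigma$. Then
\begin{equation}\label{super}
\mathcal M_cW\le-\sigma(|\eta|+|\bn|)W
\qquad\text{whenever }c\ge c_*,\ \kappa\ge\rho c .
\end{equation}
Take $c_t=c_*+\varkappa e^{-\sigma t}$ and $\kappa_t=\rho c_t$. As
$\dot c_t\ge-\sigma c_t$, we have $\partial_tW_t\ge\mathcal M_{c_t}W_t$.
Moreover, $[F_\bn]_0(\eta)$ is the integral of
$k^N_0(\eta\cup\{y_1,\dots,y_{|\bn|}\})$ over a product of $|\bn|$ cells.
So $U_0\le\varkappa^{|\eta|+|\bn|}\le W_0$. Since $H_\eta\ge2^{-|\eta|}$,
Lemma \ref{complm} yields
\[
k_t^N(\eta)\le2^{|\eta|}U_t(\eta,0)\le(2\rho c_t)^{|\eta|}.
\]
This is \eqref{main} for $k_t^N$, with $K=2\rho c_*$ independent of $N$.

In case (ii), take $H=1$ and any $\omega>0$. Lemmas \ref{syslm} and
\ref{complm} then hold with the term $\omega|\eta|$ deleted from
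$\mathcal M_c$. This adds $\omega|\eta|W$ to the right-hand side of
\eqref{super}. The choice $\kappa_t=\rho c_te^{\omega t}$ compensates for
it and gives the bound of case (ii) for $k^N_t$.

The inequalities with $\eta=\emptyset$ form a closed subsystem, which gives
the following.

\begin{lemma}\label{celllm}
Let Assumption \ref{Ass}(a) hold, let $m\ge0$, and put $c^0=2+6A/\alpha$.
Let $\gamma_0$ be any random finite configuration whose size has all
moments.
\begin{itemize}
\item[(i)] If $c\ge c^0$ and $\EE F_\bn(\gamma_0)\le c^{|\bn|}$ for all
$\bn$, then $\EE F_\bn(\gamma_t)\le c^{|\bn|}$ for all $\bn$ and $t\ge0$.
\item[(ii)] In any case,
$\EE F_\bn(\gamma_t)\le\big(c^0+2/(\alpha t)\big)^{|\bn|}$ for all $\bn$
and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $U_t(\emptyset,\bn)=\EE F_\bn(\gamma_t)$, Lemma \ref{syslm} follows
directly from Dynkin's formula, so neither a density nor Lemma \ref{Hlm} is
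needed. Only the second and third lines of $\mathcal M_c$ are present, and
the proof of Lemma \ref{complm} applies to this subsystem. For
$W=c^{|\bn|}$ with $c\ge c^0$,
\[
\frac{\mathcal M_cW}W\le\Big(\frac{2A}c-\frac\alpha2\Big)\|\bn\|^2
+\Big(2A+\alpha-\frac{\alpha c}2\Big)|\bn|\le-\frac\alpha2(c-c^0)|\bn| .
\]
This proves (i). For (ii), condition on $\gamma_0$ and take
$c_t=c^0+2/(\alpha(t+t_0))$, with $t_0>0$ so small that
$c_0\ge|\gamma_0|$. Then
$\dot c_t/c_t\ge-1/(t+t_0)=-\frac\alpha2(c_t-c^0)$, as required.
\end{proof}

\subsection{The infinite system}
We show that, for each $t$,
\begin{equation}\label{conv}
k_t^N(\eta)\to k_t(\eta)\quad\text{as }N\to\infty,
\quad\text{for almost all }\eta .
\end{equation}
Fix $T$, and choose $\kappa\ge1/\theta$ such that $k_t$ and all $k_t^N$ are
bounded by $\kappa^{|\eta|}$ on $[0,T]$. Following \cite{KK}, write
$L^\Delta=\mathsf A+\mathsf B$ with
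\[
(\mathsf Ak)(\eta)=-\big(b|\eta|+E^-(\eta)\big)k(\eta)
+\sum_{x\in\eta}E^+(x,\eta\setminus x)k(\eta\setminus x).
\]
On functions of the subsets of a fixed $\eta$, the operator $\mathsf A$ is
a finite matrix with nonnegative off-diagonal entries. By Assumption
\ref{Ass}(b), $\mathsf A\kappa^{|\cdot|}\le0$. Hence $e^{t\mathsf A}$ is
positive and $e^{t\mathsf A}\kappa^{|\cdot|}\le\kappa^{|\cdot|}$.

Let $u_t=\limsup_N|k_t^N-k_t|$, so that $u_0=0$. Duhamel's formula and the
reverse Fatou lemma give
$u_t\le\int_0^te^{(t-s)\mathsf A}|\mathsf B|u_s\,ds$, where $|\mathsf B|$
is obtained from $\mathsf B$ by taking absolute values of the coefficients.
The quantities
$\delta_n(t)=\esssup_{|\eta|\le n}\kappa^{-|\eta|}u_t(\eta)\le1$ therefore
satisfy
\[
\delta_n(t)\le Cn\int_0^t\delta_{n+1}(s)ds,\qquad
C=b+m+\ap+\kappa\langle a^-\rangle .
\]
Iterating $l$ times, we get $\delta_n(t)\le\binom{n+l-1}{l}(Ct)^l$. This
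tends to zero as $l\to\infty$ if $t\le1/(2C)$. Finitely many repetitions
cover $[0,T]$ and prove \eqref{conv}. Theorem \ref{1tm} follows.

By \eqref{conv} and Lemma \ref{celllm}(ii), we also have
\begin{equation}\label{cellinf}
\int_\Gamma F_\bn\,d\mu_t\le\big(c^0+2/(\alpha t)\big)^{|\bn|}.
\end{equation}
Suppose that $\Lambda$ is covered by $q$ cells. By Vandermonde's identity,
the $n$-th factorial moment of the number of entities in these cells is at
most $[q(c^0+2/(\alpha t))]^n$. This moment dominates
$n!\,\mu_t(\Gamma^{\Lambda,n})$, which proves Theorem \ref{2tm}. \qed

\section{The Proof of Theorem \ref{3tm}}

Claim (i) follows from \eqref{main} with $\mu_0=\mu$ by letting
$t\to\infty$. We turn to (ii). In this section, $\alpha$ and $\ell$ refer
to the kernel $a$, and $\varepsilon\le1$. The pair $(a^+,\varepsilon a)$
satisfies Assumption \ref{Ass} with the constants $\varepsilon\alpha$,
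$\varepsilon b$, $\varepsilon\theta$. The constants $C_0,C_5,C_6,\dots$
below do not depend on $\varepsilon$.

To define $\mu_0$, tile $\R^d$ by a lattice of cubes of volume
$\varepsilon$, shift the tiling uniformly at random, and place one uniform
point in each cube independently. This state is translation invariant and
$k_{\mu_0}(\eta)\le\varepsilon^{-|\eta|}$. By uniqueness, $\mu_t$ is
translation invariant as well. Let $\varrho_t$ be its density.

\begin{lemma}\label{lowlm}
There is $C>0$ such that $\inf_{t\ge0}\varrho_t\ge1/(C\varepsilon)$ for all
sufficiently small $\varepsilon$.
\end{lemma}

\begin{proof}
We work with the finite system $(\gamma_t)$ started from the restriction of
$\mu_0$ to $[-N,N]^d$, and denote its filtration by $(\mathcal F_t)$.

\emph{Step 1: overcrowded cells.} Put $C_0=2+(6A+2)/\alpha$. By Lemma
\ref{celllm}(i), $\EE F_\bn(\gamma_t)\le(C_0/\varepsilon)^{|\bn|}$ for all
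$t\ge0$. Expanding $e^{N_j}=(1+(e-1))^{N_j}$, we get
$\EE\exp(\sum_{j\in J}N_j(\gamma_t))\le\exp(2C_0|J|/\varepsilon)$ for every
finite $J\subset\Z^d$. Let $X_j=(N_j-2C_0/\varepsilon)_+$. For
$s\in[0,1]$, convexity gives $e^{sX_j}\le1+se^{N_j-2C_0/\varepsilon}$.
Multiplying out, we obtain
\begin{equation}\label{crowd}
\EE\exp\Big(\sum_js_jX_j(\gamma_t)\Big)\le\exp\Big(\sum_js_j\Big),
\qquad0\le s_j\le1 .
\end{equation}
By Lemma \ref{celllm}(ii) and the Markov property, \eqref{crowd} also holds
conditionally on $\mathcal F_{t'}$ whenever $0\le t'\le t-1$.

\emph{Step 2: a test function.} Put
\[
r=(\ap-m)/5,\qquad\hat a_j=\sup_{\hat Q_j}a,\qquad
\hat a=\sum_j\hat a_j,\qquad\bar q=2C_0\hat a .
\]
Fix a finite $J\subset\Z^d$ with $2C_0\sum_{j\notin J}\hat a_j\le r$, and
$R_1$ such that $\hat Q_j\subset\{|x|\le R_1\}$ for $j\in J$. We claim that
there are $R,c_2>0$ and a compactly supported Lipschitz function
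$w:\R^d\to[0,1]$, positive on $\{|x|\le R+R_1\}$, such that
\begin{equation}\label{w}
a^+*w\ge(m+q)w+c_2\ \text{ on }\supp w,\qquad
q(x):=\begin{cases}2r,&|x|\le R,\\ \bar q,&|x|>R.\end{cases}
\end{equation}

Let $G(x)=e^{-s|x|^2}$, with $s>0$ so small that $\int a^+G\,dx\ge m+4r$.
Since $a^+$ is even,
\[
(a^+*G)(x)=G(x)\int a^+(z)G(z)\cosh(2s\,x\cdot z)dz\ge(m+4r)G(x).
\]
Let $\Theta=\max\{2,3(m+\bar q)/\ap\}$, and consider the set
\[
\{z:G(x-z)\ge\Theta G(x)\}=\{z:2x\cdot z\ge|z|^2+s^{-1}\log\Theta\}.
\]
If $|x|\to\infty$ and $x/|x|$ converges, its indicator converges almost
everywhere to that of a half-space through the origin. Hence there is $R$
such that the integral of $a^+$ over this set is at least $\ap/3$ whenever
$|x|>R$. Take $w=(G-\tau)_+$. For $x\in\supp w$ with $|x|>R$,
\[
(a^+*w)(x)\ge\tfrac13\ap\big(\Theta G(x)-\tau\big)
\ge(m+\bar q)w(x)+\tfrac13\ap\tau .
\]
For $|x|\le R$,
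\[
(a^+*w)(x)\ge(m+4r)G(x)-\tau\ap\ge(m+2r)w(x)+2re^{-sR^2}-\tau\ap .
\]
A sufficiently small $\tau>0$ proves the claim.

\emph{Step 3: one bond.} Fix a unit vector $u$. A \emph{bond} leads from a
site $(i,n)$, $i\in\Z$, $n\ge0$, to one of the sites $(i\pm1,n+1)$. Its
\emph{slab} is the time interval $[nT,(n+1)T]$. For $t=nT+t'$ in the slab,
put
\[
z_t=(i\pm t'/T)u,\qquad f_t(x)=\beta(2-t'/T)w(x-z_t),\qquad
Z_t(\gamma)=\sum_{x\in\gamma}f_t(x).
\]
We have $0\le f_t\le2\beta$. The derivative $\partial_tf_t(x)$ exists for
almost all $t$, is bounded by a constant times $\beta/T$, and vanishes if
$x-z_t\notin\supp w$. By \eqref{w}, we can fix first a small $\beta>0$ with
$e^{2\beta}\le2$, and then a large $T\ge1$, such that
\begin{equation}\label{sub}
\partial_tf_t+e^{-2\beta}a^+*f_t\ge e^{2\beta}\big(m+q(\cdot-z_t)\big)f_t
\quad\text{on }\R^d .
\end{equation}
Since $1-e^{-f_t}\ge e^{-2\beta}f_t$ and $e^{f_t}-1\le e^{2\beta}f_t$, it
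follows from \eqref{L} and \eqref{sub} that
\[
(\partial_t+L)e^{-Z}\le2e^{-Z}\sum_{x\in\gamma}f_t(x)
\big(E^-(x,\gamma)-q(x-z_t)\big)_+ .
\]

Let $I$ be the set of indices of the cells that meet $\supp f_t$ for some
$t$ in the slab. Then $|I|\le C_5$. Put
$Y=\sum_{l\in I}\sum_j\hat a_{l-j}X_j$. If $f_t(x)>0$, then
$E^-(x,\gamma)\le\bar q+\varepsilon Y$. If moreover $|x-z_t|\le R$, we have
a second bound. The cells $Q_j$ with $i(x)-j\notin J$ contribute at most
$r+\varepsilon Y$ to $E^-(x,\gamma)$. The other cells lie within distance
$R+R_1$ of $z_t$, where $f_t$ is bounded below, so they contribute at most
$C_6\varepsilon Z$. Consequently,
\begin{equation}\label{drift}
(\partial_t+L)e^{-Z}\le2Ze^{-Z}\big(\varepsilon Y+(C_6\varepsilon Z-r)_+\big).
\end{equation}

Fix $\delta>0$ with $4C_6\delta\le r$, $8\delta T\hat a\le1$ and
$2\delta\le\beta\langle w\rangle$. Put $M=\delta/\varepsilon$ and
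$\Psi=e^{-Z}+e^{-2M}$. If $Z\le4M$, the right-hand side of \eqref{drift} is
at most $8\delta Y\Psi$. If $Z>4M$, then $e^{-Z}\le\Psi e^{-Z/2}$, and it
is at most $(2\varepsilon Y+5C_6\varepsilon)\Psi$. So, for small
$\varepsilon$,
\begin{equation}\label{Psi}
(\partial_t+L)\Psi\le(8\delta Y+1/T)\Psi .
\end{equation}
Call the site $(i,n)$ \emph{good} if
$\beta\sum_{x\in\gamma_{nT}}w(x-iu)\ge M$. Call a bond \emph{closed} if it
leads from a good site to a site that is not good. For a closed bond,
$Z\ge2M$ at the start of the slab and $Z<M$ at its end. Hence
$\Psi_{\rm end}/\Psi_{\rm start}\ge e^M/2$.

\emph{Step 4: many bonds.} Call a finite set $S$ of bonds \emph{sparse} if
their slab numbers have the same parity, and bonds in the same slab have
disjoint sets $I$. For such $S$, put
\[
\Pi=\prod_{\mathfrak b\in S}
\frac{\Psi^{\mathfrak b}_{\rm end}}{\Psi^{\mathfrak b}_{\rm start}},\qquad
\Xi=8\delta\sum_{\mathfrak b\in S}\int Y^{\mathfrak b}(\gamma_t)dt,
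\]
where each integral is over the slab of $\mathfrak b$. A birth or death
changes at most one of the functions $\Psi^{\mathfrak b}$ of a given slab.
By \eqref{Psi}, the product over this slab of
$\Psi^{\mathfrak b}_t\exp(-\int_{nT}^t(8\delta Y^{\mathfrak b}+1/T)ds)$ is
therefore a supermartingale. Successive conditioning gives
$\EE[\Pi e^{-\Xi}]\le e^{|S|}$.

Next we estimate $\EE e^{\Xi}$. In the slab with number $n$, apply Jensen's
inequality to the time average, and then \eqref{crowd} with
\[
s_j=8\delta T\sum_{\mathfrak b}\sum_{l\in I^{\mathfrak b}}\hat a_{l-j}\le1,
\]
where $\mathfrak b$ runs over the bonds of $S$ in this slab. For $n\ge1$ we
do this conditionally on $\mathcal F_{(n-1)T}$, with respect to which the
contributions of the earlier slabs of $S$ are measurable. Proceeding from
the last slab to the first, we get $\EE e^\Xi\le e^{C_5|S|}$. By the Markov
and Cauchy-Schwarz inequalities,
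\[
\PP(\text{all bonds of $S$ are closed})\le(2e^{-M})^{|S|/2}\,\EE\,\Pi^{1/2}
\le\big(2e^{1+C_5-M}\big)^{|S|/2}.
\]
Every finite set of bonds has a sparse subset containing at least a
fraction $1/C_7$ of its elements. Thus, for small $\varepsilon$ and
\emph{every} finite set $S$ of bonds,
\begin{equation}\label{peierls}
\PP(\text{all bonds of $S$ are closed})\le p_\varepsilon^{|S|},
\end{equation}
where $p_\varepsilon$ does not depend on $N$ and tends to zero with
$\varepsilon$.

\emph{Step 5: contours.} Fix $n\ge1$. If $N$ is large and $|i|\le n$, then
$\varepsilon\sum_{x\in\gamma_0}w(x-iu)$ is a Riemann sum for
$\langle w\rangle$. It exceeds $\langle w\rangle/2$ once $\varepsilon$ is
below a threshold that depends only on $w$. So all the sites $(i,0)$,
$|i|\le n$, are good.

Let $\mathcal C$ be the set of sites from which $(0,n)$ can be reached
along bonds that are not closed. Suppose that $(0,n)$ is not good. Then no
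site of $\mathcal C$ is good, so $\mathcal C$ does not meet level zero. The
sites $(i,n')$ with $i+n'\equiv n\pmod2$ form part of a rotated square
lattice. The outer boundary of $\mathcal C$ is a circuit of the dual
lattice surrounding $(0,n)$, of some length $l\ge4$. Along each line of the
lattice, entrances into the circuit and exits from it alternate. Hence
exactly $l/2$ of the bonds crossed by the circuit lead from a site outside
$\mathcal C$ to a site of $\mathcal C$. All of these are closed. There are
at most $l3^l$ such circuits of length $l$, so by \eqref{peierls},
\[
\PP\big((0,n)\text{ is not good}\big)\le\sum_{l\ge4}l3^lp_\varepsilon^{l/2}
\le\tfrac12
\]
for small $\varepsilon$, uniformly in $n$.

It follows that $\beta\int w(x)k^N_{nT}(\{x\})dx\ge M/2$. By \eqref{conv}
and dominated convergence,
$\varrho_{nT}\ge\delta/(2\beta\langle w\rangle\varepsilon)$. Finally,
$\dot\varrho_t\le\ap\varrho_t$ by \eqref{hier}. Thus
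$\varrho_t\ge e^{-\ap T}\varrho_{nT}$ for $t\in[(n-1)T,nT]$.
\end{proof}

To finish the proof of the theorem, we use the following criterion, see
\cite[Theorems 6.1, 6.2 and Remark 6.3]{Kuna}. Let $k(\emptyset)=1$ and
$0\le k(\eta)\le C^{|\eta|}$. Suppose that $\int Gk\,d\lambda\ge0$ for each
bounded measurable $G$, supported on configurations of bounded size in a
bounded region, such that $\sum_{\eta\subset\gamma}G(\eta)\ge0$ for all
$\gamma$. Then $k$ is the correlation function of a unique state in
$\Pexp$.

By Theorem \ref{1tm}(i), the averages $\bar k_t=t^{-1}\int_0^tk_sds$
satisfy one Ruelle bound for all $t$. Along some sequence $t\to\infty$,
their components of every order converge weak-$*$ in $L^\infty$. The
conditions of the criterion pass to the limit, so the limit is $k_\nu$ for
some $\nu\in\Pexp$. This state is translation invariant, and its density is
at least $1/(C\varepsilon)$ by Lemma \ref{lowlm}. Each term of $L^\Delta$,
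acting between components of fixed orders, is the adjoint of a bounded
operator between $L^1$-spaces, and hence is weak-$*$ continuous. Since
$L^\Delta\bar k_t=(k_t-k_0)/t\to0$ in each order, $\nu$ is stationary.

A translation invariant state gives no mass to nonempty finite
configurations. So $\mu=\nu(\,\cdot\mid\gamma\ne\emptyset)$ satisfies
$\mu(\Gamma_0)=0$. It belongs to $\Pexp$, and it is stationary because both
$\nu$ and the point mass at $\emptyset$ are. Its density is at least that
of $\nu$. By \eqref{cellinf} with $t=1$, it is at most
$C_0/(\ell^d\varepsilon)$. \qed

\section{The Proof of Proposition \ref{negpn}}

Suppose that such a solution exists. Then $k_t(\eta)\le\kappa^{|\eta|}$ on
$[0,T]$ for some $\kappa\ge1$. Fix $0<\delta<h/(e^4\kappa)$, and then
$s\ge1$ such that $\kappa e^{h/\delta-s\delta}<1$. Let
$n\ge\max\{2,m/\delta,1/(\delta T)\}$.

For almost every $\zeta$, the reduced Palm measure at $\zeta$ of the state
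at time $t$, multiplied by $k_t(\zeta)$, is a measure with total mass
$k_t(\zeta)$ and correlation function $k_t(\zeta\cup\cdot)$. The integral
of $\exp(sE^-(x,\cdot))$ with respect to this measure is therefore at most
$C_s\kappa^{|\zeta|}$, where $C_s=\exp(\kappa\int(e^{sa^-}-1)dx)<\infty$.
Applying the inequality $v\le\delta n+e^{s(v-\delta n)}$ to
$v=E^-(x,\cdot)$, we get
\[
\int a^-(x-y)k_t(\zeta\cup y)dy
\le\delta n\,k_t(\zeta)+C_s\kappa^ne^{-s\delta n},\qquad|\zeta|\le n .
\]

Take an $n$-point configuration $\eta$ satisfying \eqref{bad}, outside a
suitable null set. For $1\le j\le n$, let $y_j(t)$ be the average of
$k_t(\zeta)$ over the $j$-point subsets $\zeta$ of $\eta$. Dropping the
last term of $L^\Delta$, which is nonnegative, we obtain for almost all $t$
\[
\dot y_j\ge-3\delta n^2y_j+hj(j-1)y_{j-1}-nC_s\kappa^ne^{-s\delta n},
\qquad y_j(0)=\varkappa^j .
\]
Integrating this triangular system gives
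\[
\kappa^n\ge y_n(t)\ge\varkappa\,n!\,(ht)^{n-1}e^{-3\delta n^2t}
-tn\,C_s\kappa^ne^{-s\delta n}e^{hn^2t}.
\]
Put $t=1/(\delta n)$ and let $n\to\infty$. The subtracted term tends to
zero by the choice of $s$. The $n$-th root of the first term tends to
$h/(e^4\delta)>\kappa$. This is a contradiction. \qed

\end{document}
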